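\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{propo}{Proposition}
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corollary}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZB}{\mathbf{Z}}
\newcommand{\CB}{\mathbf{C}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\pp}{\mathfrak{p}}

\begin{document}

\title{A trace proof of the extended Gow theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Guralnick--Tiep extension of Gow's theorem by computing, modulo $p$, the trace of one linear map on the group algebra of the quasisimple normal subgroup $S$ of $G$. The proof needs no hypothesis on $G/S$.
\end{abstract}

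\maketitle

Gow \cite[Theorem 2]{Gow} showed that, in a finite simple group of Lie type, each semisimple element other than $1$ can be written as a product of two elements taken from any two prescribed regular semisimple classes. Guralnick and Tiep carried this over to quasisimple groups $S$ of simply connected type \cite[Lemma 5.1]{GT1}, and then to certain groups $G$ having such an $S$ as a normal subgroup \cite[Theorem 6]{GT2}.

This note gives a short proof of the last result, in a stronger form. Throughout, $S$ is the group of fixed points of a Steinberg endomorphism of a simple, simply connected algebraic group in characteristic $p>0$. We assume that $S$ is quasisimple and is contained in a finite group $G$ for which
\begin{equation}\label{setup}
  F^*(G)=\ZB(G)S \quad\mbox{and}\quad p \nmid |\ZB(G)|.
\end{equation}
Then $S \lhd G$, and $\CB_G(S)=\ZB(G)\ZB(S)$ because $F^*(G)$ contains its own centralizer. We write $x^s=s^{-1}xs$ and $[x,s]=x^{-1}x^s$. For elements of order prime to $p$, the main result, Theorem \ref{main}, is easy to state.

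\begin{corollary}\label{coprime}
Let $a,b \in G$ be $p'$-elements whose centralizers in $S$ are $p'$-groups. Then $a^Sb^S$ contains every $p'$-element of $abS$ that does not centralize $S$. In particular, each non-central semisimple element of $S$ is $S$-conjugate to $[a,u]$ for some $u \in S$.
\end{corollary}

The general statement is phrased in terms of Feit's results on the Steinberg character $\St$ of $S$, an irreducible character of degree $|S|_p$. We take them in the form recorded in \cite{GT2} just before condition (3) of that paper; see also \cite{F}. There are an extension $\St_G$ of $\St$ to $G$, and a complement $D$ to $P \cap S$ in a Sylow $p$-subgroup $P$ of $G$, such that
\begin{equation}\label{feit}
  \St_G(x)=\pm|\CB_S(x)|_p \quad\mbox{whenever the $p$-part $x_p$ of $x \in G$ has a $G$-conjugate in $D$.}
\end{equation}
As in \cite{GT2}, we consider elements $a,b,g \in G$ satisfying
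\begin{gather}
  \mbox{each of $a_p$, $b_p$, $g_p$ has a $G$-conjugate in $D$},\label{inD}\\
  p \nmid |\CB_S(a)|, \qquad p \nmid |\CB_S(b)|, \qquad g \notin \ZB(G)\ZB(S),\label{regular}\\
  gS \in (aS)^{G/S}(bS)^{G/S}.\label{quotient}
\end{gather}
The conclusion of \cite[Theorem 6]{GT2} is that $g \in a^Gb^G$, provided that $G=\langle S,a,b\rangle$ and that $G/S$ is abelian-by-cyclic, with cyclic Sylow $p$-subgroups and a normal $p$-complement. We will not use these provisos.

We keep the plan of \cite{Gow} and \cite{GT2}, which is to count solutions and show that only the Steinberg term survives modulo $p$. The difference is that we never sum over $\Irr(G)$. Our count is the trace of a linear map on $\CC S$, and a power of this map is multiplication by a central element of $\ZZ S$. Its eigenvalues can therefore be studied inside $S$.

The first step is \cite[Proposition 2(ii)]{GT2}. The argument given there for $p=2$ works for every prime, as follows.

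\begin{lemma}\label{class}
If \eqref{inD} and \eqref{regular} hold, then $p$ divides $|g^S|$.
\end{lemma}

\begin{proof}
Otherwise $|\St_G(g)|=|S|_p=\St_G(1)$ by \eqref{feit}, so $g$ acts as a scalar in a representation affording $\St_G$. Hence $[S,g] \leq \Ker(\St) \leq \ZB(S)$, and $s \mapsto [s,g]$ is a homomorphism $S \to \ZB(S)$. It is trivial since $S$ is perfect. Thus $g \in \CB_G(S)=\ZB(G)\ZB(S)$, against \eqref{regular}.
\end{proof}

For the next two propositions, assume \eqref{inD}, \eqref{regular}, and $g \in abS$. Characters and representations are extended linearly to group algebras. Define
$$z:=\sum_{x \in g^S}x^{-1} \in \ZZ G, \qquad T:\CC S \to \CC S,\quad T(v):=avbz.$$
Note that $z$ commutes with $S$, and that $T(v)=(ava^{-1})(abz)$ does lie in $\CC S$, as $abz \in \ZZ S$. For $s \in S$ we have $asbx^{-1}=s$ exactly when $x=a^sb$. Computing in the basis $S$, we get
\begin{equation}\label{trace}
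  \Tr(T)=N:=|\{s \in S \mid a^sb \in g^S\}|.
\end{equation}
Write $\CC S=I \oplus J$, where $I$ is the simple component belonging to $\St$ and $J$ is the sum of the other simple components. Since $\St$ is $G$-invariant, these two ideals are stable under conjugation by $a$, and hence under $T$.

\begin{propo}\label{steinberg}
$\Tr(T|_I)=\pm|g^S|_{p'}$.
\end{propo}

\begin{proof}
Let $\Phi$ be a representation affording $\St_G$. By Schur's lemma and \eqref{feit}, $\Phi(z)$ is the scalar
$$c=\frac{|g^S|\,\St_G(g^{-1})}{\St(1)}=\pm\frac{|g^S|\,|\CB_S(g)|_p}{|S|_p}=\pm|g^S|_{p'}.$$
Now $\Phi$ identifies $I$ with a full matrix algebra, and $T|_I$ with the map $X \mapsto c\,\Phi(a)X\Phi(b)$. The trace of this map is $c\,\St_G(a)\St_G(b)$, which is $\pm c$ by \eqref{feit}--\eqref{regular}.
\end{proof}

Fix a maximal ideal $\pp$ containing $p$ in the ring of all algebraic integers. For $\chi \in \Irr(S)$, an element $y \in \ZB(\ZZ S)$ acts on the simple component belonging to $\chi$ as the algebraic integer $\omega_\chi(y)=\chi(y)/\chi(1)$. Humphreys \cite{Hu} proved that every $\chi \in \Irr(S)$ other than $\St$ lies in a $p$-block of maximal defect. By the definitions of block and defect, this says that for each such $\chi$ there is $\psi \in \Irr(S)$ with
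\begin{equation}\label{humphreys}
  p \nmid \psi(1) \quad\mbox{and}\quad \omega_\chi(y) \equiv \omega_\psi(y) \pmod{\pp} \quad\mbox{for all } y \in \ZB(\ZZ S).
\end{equation}

\begin{propo}\label{rest}
Every eigenvalue of $T|_J$ lies in $\pp$.
\end{propo}

\begin{proof}
Put $m:=|G|$, $w:=(bz)^{m-1}b$, and $y:=wz=(bz)^m$. As $a^m=1$, we have $T^m(v)=vy$. Both $bz$ and $bg^{-1}$ are supported on $a^{-1}S$, so $y$ and $wg^{-1}$ lie in $\ZZ S$. Since $z$ commutes with $S$, we have $sw=ws^{b^m}=ws$ for all $s \in S$. Therefore $y \in \ZB(\ZZ S)$, and
$$y=\sum_t (wg^{-1})^t,$$
where $t$ runs over a right transversal for $\CB_S(g)$ in $S$. By Lemma \ref{class},
$$\psi(1)\,\omega_\psi(y)=\psi(y)=|g^S|\,\psi(wg^{-1}) \in \pp \quad\mbox{for all } \psi \in \Irr(S).$$
So \eqref{humphreys} gives $\omega_\chi(y) \in \pp$ for all $\chi \neq \St$. If $\lambda$ is an eigenvalue of $T|_J$, then $\lambda^m$ is one of these numbers $\omega_\chi(y)$. Hence $\lambda$ is an algebraic integer and lies in $\pp$.
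\end{proof}

\begin{theor}\label{main}
Let $G$ satisfy \eqref{setup}, and let $a,b,g \in G$ satisfy \eqref{inD}--\eqref{quotient}. Then $g \in a^Gb^G$. If moreover $g \in abS$, then $g \in a^Sb^S$, and
$$|\{s \in S \mid a^sb \in g^S\}| \equiv \pm|g^S|_{p'} \pmod{p}.$$
\end{theor}

\begin{proof}
By \eqref{quotient}, we can arrange that $g \in abS$ by replacing $a$ and $b$ with $G$-conjugates, and this preserves \eqref{inD} and \eqref{regular}. So it is enough to treat that case. By \eqref{trace} and Propositions \ref{steinberg} and \ref{rest},
$$N=\Tr(T|_I)+\Tr(T|_J) \equiv \pm|g^S|_{p'} \pmod{\pp}.$$
Since $\pp \cap \ZZ=p\ZZ$, this is the stated congruence. In particular $N \neq 0$, and so $g \in a^Sb^S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coprime}]
Condition \eqref{inD} is automatic for $p'$-elements, so the first claim is a case of Theorem \ref{main}. Applying it to the pair $(a^{-1},a)$, we can write any non-central semisimple element of $S$ as $(a^{-1})^ta^{ut}=[a,u]^t$ with $t,u \in S$.
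\end{proof}

Theorem \ref{main} contains \cite[Theorem 6]{GT2}. It also shows that hypothesis (b) of \cite[Theorem 7]{GT2}, a cyclicity condition in types $A_n$, $D_n$ and $E_6$, can be deleted. The two substantial results we quote, \eqref{feit} and \eqref{humphreys}, are both used in \cite{GT2} as well. That paper needs in addition the theorems of Clifford and Gallagher, a character sum over $G/S$, the theory of covering blocks along a chain of subgroups between $S$ and $G$, and structure theorems on centralizers of Sylow subgroups. None of these is needed here.

Finally, the trace of a two-sided multiplication on a group algebra is a classical device: it gives one of the standard proofs of the second orthogonality relation. Expanding \eqref{trace} over all the simple components would give a Frobenius formula for cosets, such as \cite[Proposition 2.7.1]{Shu} for index $2$. Passing to $T^m$ in Proposition \ref{rest} is what allows us to leave its terms unevaluated, and so to extend no character of $S$ other than $\St$.

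\begin{thebibliography}{GT2}

\bibitem[F]{F}
W. Feit, Extending Steinberg characters, in: \emph{Linear Algebraic Groups and Their Representations}, Contemp. Math. \textbf{153}, Amer. Math. Soc., 1993, 1--9.

\bibitem[Gow]{Gow}
R. Gow, Commutators in finite simple groups of Lie type, \emph{Bull. London Math. Soc.} \textbf{32} (2000), 311--315.

\bibitem[GT1]{GT1}
R. M. Guralnick and P. H. Tiep, Lifting in Frattini covers and a characterization of finite solvable groups, \emph{J. Reine Angew. Math.} \textbf{708} (2015), 49--72.

\bibitem[GT2]{GT2}
R. M. Guralnick and P. H. Tiep, An extension of Gow's theorem, \emph{Pacific J. Math.} \textbf{336} (2025), 181--189. Statement numbers refer to arXiv:2404.05986.

\bibitem[Hu]{Hu}
J. E. Humphreys, Defect groups for finite groups of Lie type, \emph{Math. Z.} \textbf{119} (1971), 149--152.

\bibitem[Shu]{Shu}
C. Shu, E-polynomials of generic $\mathrm{GL}_n\rtimes\langle\sigma\rangle$-character varieties: branched case, arXiv:2202.06506.

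\end{thebibliography}

\end{document}
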